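# Worst-case decoding of rank-metric Reed–Muller codes, in almost linear time at constant rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A binary rank-metric Reed–Muller code is a space of $N\times N$ matrices over a field $K$, with minimum rank distance $d$. Couvreur and Pratihar decode it up to half the distance in about $N^3d$ field operations, and in about $N^2d^{\omega-1}$ operations if the error satisfies a genericity assumption. We give a deterministic decoder that needs no assumption, also corrects erasures, and uses $O(N^{2+\varepsilon}\max(1,d^2/N)^{\omega-2})$ operations. At constant rate this is almost linear in the input size. At constant order it is $O(N^{\omega+\varepsilon})$, and this exponent is optimal in characteristic zero. The basic decoder works for every abelian Galois group.

## 1. Introduction

### 1.1 The codes and the problem

Let $L/K$ be a Galois extension of degree $N$ with group $\langle\theta_1\rangle\times\dots\times\langle\theta_m\rangle$, where $\theta_j$ has order $n_j\ge2$. Every $K$-linear endomorphism of $L$ is a unique $L$-linear combination of the monomials $\theta_1^{i_1}\cdots\theta_m^{i_m}$ with $0\le i_j<n_j$.

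The Reed–Muller code of order $r$, introduced by Augot, Couvreur, Lavauzelle and Neri, is spanned over $L$ by the monomials with $\sum i_j\le r$. Its minimum rank distance $d$ is the least value of $\prod(n_j-i_j)$ over these monomials ([ACLN, Thm. 50]; see also [NZ]). The code is therefore contained in
$$H(d)=\operatorname{span}_L\Big\{\theta_1^{i_1}\cdots\theta_m^{i_m}:\ \prod_j(n_j-i_j)\ge d\Big\}.$$
In the *binary* case all $n_j$ equal $2$. Then $N=2^m$, $d=2^{m-r}$, and the code equals $H(d)$.

Let $L_j=K(\alpha_j)$ be the field fixed by all generators other than $\theta_j$, so that $L=L_1\otimes_K\dots\otimes_KL_m$. As in [CP2], endomorphisms are written as $N\times N$ matrices in the basis of monomials in the $\alpha_j$.

**Decoding problem.** We are given $Y\in K^{N\times N}$ and matrices $A\in K^{e\times N}$, $B\in K^{N\times f}$ of ranks $e$ and $f$. Find the codeword $C$ for which there exist $E,U,U'$ with
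$$Y=C+E+UA+BU',\qquad 2\operatorname{rk}E+e+f<d, \tag{1}$$
or report that there is none. The matrices $A,B$ describe erasures. The case $e=f=0$ is decoding up to half the minimum distance.

As in the earlier work, we count arithmetic operations and zero tests in $K$, not bit operations. Constants that depend only on $L/K$ are precomputed. We write $\omega$ for the exponent of matrix multiplication over $K$. We call $\tau\in(2,3]$ *feasible* if $n\times n$ matrices can be multiplied by division-free programs of length $O(n^\tau)$. Implied constants depend only on $K$, $\tau$ and $\varepsilon$.

### 1.2 Previous results

The first decoder [ACLN] does not reach half the minimum distance. Couvreur and Pratihar gave two that do. Let $t=\lfloor (d-1)/2\rfloor$.

* The decoder of [CP1] corrects every error of rank at most $t$, for every abelian group. It uses $O(tN^2)$ operations in $L$, apart from Galois actions. This is about $tN^3$ operations in $K$.
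* The recursive decoder of [CP2, Thm. 5.3] treats the binary case in $O(t^{\tau-1}N)$ operations in $L$. This is $O(t^{\tau-1}N^2\log N)$ operations in $K$ if a product in $L$ costs $O(N\log N)$. It requires the iterated "foldings" of the error to have the same rank as the error (Assumption 1 there).

That assumption already fails for some errors of rank $2$, because every $K(\alpha_m)$-linear error folds to zero. We know of no later improvement of either result.

### 1.3 New results

**Theorem 1.** For binary rank-metric Reed–Muller codes, in any characteristic and on every input, the decoding problem can be solved deterministically

* **(a)** in $O(N^2d^{\tau-2})$ operations in $K$, for every feasible $\tau$;
* **(b)** in $O\big(N^{2+\varepsilon}\max(1,d^2/N)^{\omega-2}\big)$ operations in $K$, for every $\varepsilon>0$.

Part (a) removes the assumption from the theorem of [CP2] and saves a factor of order $d\log N$.

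Part (b) uses two recent results, valid over every field [ABZ, Thms. 1.1 and 1.2]:

* $\omega\le 9/4$;
* the product of an $n^2\times n$ matrix by an $n\times n^2$ matrix has tensor rank $n^{4+o(1)}$.

In characteristic zero see [OAI] and [Uzn], respectively. Part (a) does not depend on these results.

If the rate $N^{-1}\sum_{i\le r}\binom mi$ is bounded away from zero, then $r\ge m/2-O(\sqrt m)$, so $d\le N^{1/2+o(1)}$. All such codes are thus decoded in $O(N^{2+\varepsilon})$ operations.

The table omits factors $N^{\varepsilon}$ and uses $\omega\le 9/4$ for old and new bounds alike.

| Decoder | Errors of rank $<d/2$ | Rate tending to a constant in $(0,1)$ | Constant order |
|---|---|---|---|
| [CP1] | all | $N^{3.5}$ | $N^4$ |
| [CP2] | under an assumption | $N^{2.625}$ | $N^{3.25}$ |
| Theorem 1(b) | all | $N^{2}$ | $N^{2.25}$ |

**Theorem 2.** For any abelian group, let $q=\max_j n_j$. For every feasible $\tau$ and $\varepsilon>0$, the decoding problem for $H(d)$ can be solved deterministically in $O(q^{2+\varepsilon}N^2d^{\tau-2})$ operations in $K$.

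This contains Theorem 1(a). It improves on [CP1] whenever $q\le N^{c}$ for a constant $c<1/2$. We claim no improvement for groups with a larger cyclic factor.

**Proposition 3.** In the binary case with $d\ge2$, every algebraic computation tree over $K$ that solves the decoding problem has depth $\Omega(N^2)$. In characteristic zero it has depth $\Omega(N^2+d^\omega)$.

So the exponent in Theorem 1(b) is optimal when $r\ge m/2-o(m)$, and in characteristic zero also when $r=o(m)$. A gap remains between these ranges. The lower bound uses the requirement that the decoder report when no codeword is close.

### 1.4 Method

Several ingredients are known:

* the recursion through quadratic subfields [CP2];
* voting along the diagonals of a Dickson matrix [CP1], in the style of Feng and Rao [FR];
* modelling errors and erasures by a subspace near the graph of the codeword [KK, SKK];
* passing soft information down the recursion, as is done in the Hamming metric [SB, Dum].

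The new point is that a *chain of subspaces* can serve as soft information in the rank metric. Any number of chains can be merged into one without increasing their total distance to the unknown codeword. One recursive call per component then suffices, whatever the error (§§2–3). Chains have low-rank presentations, which gives Theorem 2 (§§4–5). For Theorem 1(b), we race recursive calls against calls on a single vote, which is usually much less noisy (§6).

## 2. Chains of subspaces

Let $V,W$ be finite-dimensional spaces over a field $F$. Let $C:V\to W$ be linear, with graph $\Gamma_C$. For a subspace $R\subseteq V\oplus W$ put
$$X(C,R)=\{v:(v,Cv)\in R\},\qquad Z(C,R)=\{w-Cv:(v,w)\in R\},$$
and
$$\mu(C,R)=\operatorname{codim}X(C,R)=\dim\Gamma_C-\dim(\Gamma_C\cap R),$$
$$\nu(C,R)=\dim Z(C,R)=\dim R-\dim(\Gamma_C\cap R).$$
The sum $\mu+\nu$ is the subspace distance $\operatorname{dist}(\Gamma_C,R)$, which is a metric [KK]. It is at least $|\dim R-\dim V|$, and $\operatorname{dist}(\Gamma_C,\Gamma_Y)=2\operatorname{rk}(Y-C)$.

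The *shear by* $Y$ is the map $(v,w)\mapsto(v,w+Yv)$. Shearing $R$ by $Y$ and replacing $C$ by $C+Y$ leaves $X$ and $Z$ unchanged.

To an instance of the decoding problem we attach the subspace
$$R=\{(v,Yv+Bz):\ Av=0,\ z\in K^f\}. \tag{2}$$
Let $t$ be the rank of the map $\ker A\to K^N/\operatorname{im}B$ induced by $Y-C$. The matrices $UA+BU'$ are exactly those that induce zero, so $t$ is the least possible rank of $E$ in the equation in (1). We have $\dim R=N-e+f$ and $\dim(\Gamma_C\cap R)=N-e-t$. Hence $\operatorname{dist}(\Gamma_C,R)=2t+e+f$, and condition (1) says exactly that $\operatorname{dist}(\Gamma_C,R)<d$.

A *chain* $\mathbf R$ is a nonempty sequence $R_1\supseteq\dots\supseteq R_M$ of subspaces, with repetitions allowed. Its *mean distance* and *spread* with respect to $C$ are
$$\Delta(C,\mathbf R)=\frac1M\sum_{j}\operatorname{dist}(\Gamma_C,R_j),\qquad \sigma(C,\mathbf R)=\nu(C,R_1)+\mu(C,R_M).$$
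Note that $R_1$ maximizes $\nu$ and $R_M$ maximizes $\mu$. So every member is within distance $\sigma$ of $\Gamma_C$, and deleting members cannot increase $\sigma$.

**Lemma 4 (subquotients).** Let $V^-\subseteq V^+\subseteq V$ and $W^-\subseteq W^+\subseteq W$ satisfy $C(V^\pm)\subseteq W^\pm$. Let $C^*:V^+/V^-\to W^+/W^-$ be the induced map. For $X\subseteq V$, let $X^*$ be the image of $X\cap V^+$ in $V^+/V^-$. Define $Z^*$ for $Z\subseteq W$, and $R^*$ for $R\subseteq V\oplus W$, in the same way. Then
$$X(C^*,R^*)\supseteq X(C,R)^*,\qquad Z(C^*,R^*)\subseteq Z(C,R)^*.$$
In particular, neither $\mu$ nor $\nu$ increases.

*Proof.* If $v\in X(C,R)\cap V^+$, then $(v,Cv)\in R\cap(V^+\oplus W^+)$. If $(v,w)\in R\cap(V^+\oplus W^+)$, then $w-Cv\in Z(C,R)\cap W^+$. Now pass to the quotients. ∎

Let $\mathbf R,\mathbf R'$ be chains of lengths $M,M'$ in the same space, and let $R_0=R'_0$ be the whole space. Their *merge* is
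$$S_j=\sum_{\substack{a+b=j\\0\le a\le M,\ 0\le b\le M'}}R_a\cap R'_b\qquad(1\le j\le M+M').$$
This is the usual sum of two filtrations. The next lemma is a form of uncrossing.

**Lemma 5 (merging).** The merge $\mathbf S$ is a chain. For every $C$,
$$\sum_j\operatorname{dist}(\Gamma_C,S_j)\le\sum_{a\ge1}\operatorname{dist}(\Gamma_C,R_a)+\sum_{b\ge1}\operatorname{dist}(\Gamma_C,R'_b),$$
and $\sigma(C,\mathbf S)\le\sigma(C,\mathbf R)+\sigma(C,\mathbf R')$.

*Proof.* By the Bruhat decomposition, two chains have a common *adapted* basis, meaning that each member is spanned by a subset of it. Give each basis vector a weight: the number of members of $\mathbf R$ containing it plus the number of members of $\mathbf R'$ containing it. Then $S_j$ is spanned by the vectors of weight at least $j$. So $\mathbf S$ is a chain, and
$$\sum_j\dim S_j=\sum_{a\ge1}\dim R_a+\sum_{b\ge1}\dim R'_b. \tag{3}$$
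Apply (3) inside $\Gamma_C$ to the chains $(\Gamma_C\cap R_a)$ and $(\Gamma_C\cap R'_b)$. The $j$-th member of their merge lies in $\Gamma_C\cap S_j$. Hence
$$\sum_j\dim(\Gamma_C\cap S_j)\ge\sum_{a\ge1}\dim(\Gamma_C\cap R_a)+\sum_{b\ge1}\dim(\Gamma_C\cap R'_b).$$
Together with (3), this gives the first inequality.

For the second, $S_1=R_1+R'_1$ and $S_{M+M'}=R_M\cap R'_{M'}$. The operation $Z(C,\cdot)$ preserves sums, and $X(C,\cdot)$ preserves intersections. ∎

To *prune* a chain at a real number $\delta>0$ is to delete the members with $|\dim R_j-\dim V|\ge\delta$.

**Lemma 6 (pruning).** If $\Delta(C,\mathbf R)<\delta$, then pruning at $\delta$ leaves a nonempty chain with mean distance less than $\delta$ and spread less than $3\delta$.

*Proof.* Every deleted member has distance at least $\delta$. So some members remain, and their mean distance is less than $\delta$. Let $R$ be a remaining member at distance less than $\delta$. Let $R^+$ and $R^-$ be the largest and smallest remaining members. Then
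$$\nu(C,R^+)+\mu(C,R^-)\le\nu(C,R)+\dim(R^+/R)+\mu(C,R)+\dim(R/R^-)<\delta+2\delta.\qquad∎$$

## 3. The decoder

Put $K_k=L_1\cdots L_k$ and $N_k=[L:K_k]$, with $K_0=K$. Identify $L$ with $K_k^{N_k}$ through the monomials in $\alpha_{k+1},\dots,\alpha_m$.

For real $\delta>0$, let $H_k(\delta)\subseteq\operatorname{End}_{K_k}(L)$ be the $L$-span of the monomials in $\theta_{k+1},\dots,\theta_m$ with $\prod_{j>k}(n_j-i_j)\ge\delta$. This space is zero if $\delta>N_k$, and it is all of $\operatorname{End}_{K_k}(L)$ if $\delta\le1$. For $k=m$, one of these two cases always holds.

Fix $k<m$ and abbreviate
$$F=K_k,\quad F'=K_{k+1},\quad\theta=\theta_{k+1},\quad p=n_{k+1},\quad n=N_k,\quad n'=n/p.$$
By definition, $H_k(\delta)$ consists of the maps
$$C=\sum_{i=0}^{p-1}C_i\theta^i\qquad\text{with } C_i\in H_{k+1}\big(\delta/(p-i)\big). \tag{4}$$

The automorphism $\theta$ acts coordinatewise on $L=F'^{\,n'}$. The invertible block Vandermonde matrix
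$$\Psi=\big(\theta^a(\alpha_{k+1})^b\,I_{n'}\big)_{0\le a,b<p}$$
sends $x\in F^n=L$ to $(\theta^ax)_{0\le a<p}$. We have $\theta^a(Cx)=\sum_i\theta^a(C_i)\,\theta^{a+i}x$, where $\theta^a(C_i)$ is taken entrywise. Therefore
$$\widehat C:=\Psi C\Psi^{-1}\quad\text{has }(a,b)\text{ block }\ \theta^a\big(C_{(b-a)\bmod p}\big). \tag{5}$$

Let $V=W=F'^{\,n}$. Let $V^b\subseteq V$ and $W^b\subseteq W$ consist of the vectors supported on the blocks of index at least $b$. For a subspace $R\subseteq V\oplus W$ and $0\le a<p-i$, define the *$(i,a)$-vote* of $R$ as follows. Take the image of $R\cap(V^{a+i}\oplus W^a)$ in
$$(V^{a+i}/V^{a+i+1})\oplus(W^a/W^{a+1})=F'^{\,n'}\oplus F'^{\,n'},$$
and apply $\theta^{-a}$ coordinatewise. Votes of a chain are taken member by member, and are again chains.

**Algorithm** $\mathrm{Decode}(k,\delta,\mathbf R)$, for a chain $\mathbf R$ in $K_k^{N_k}\oplus K_k^{N_k}$.

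1. If $\delta>N_k$, return $0$. If $\delta\le1$, return the map whose graph is $R_1$. Such calls are *terminal*.
2. Extend scalars to $F'$ and apply $\Psi\oplus\Psi$ to $\mathbf R$.
3. For $i=p-1,\dots,0$:
   * merge the $(i,a)$-votes of $\mathbf R$ for $0\le a<p-i$, one after another;
   * prune the result at $\delta/(p-i)$, obtaining $\mathbf S$;
   * set $C_i=\mathrm{Decode}(k+1,\delta/(p-i),\mathbf S)$;
   * shear $\mathbf R$ by $-\widehat{C_i\theta^i}$.
4. Return $\sum_iC_i\theta^i$.

The algorithm fails if a step is impossible, for instance if pruning deletes every member. By (4), anything it returns lies in $H_k(\delta)$.

A call is *valid with target $C$* if $C\in H_k(\delta)$, $\Delta(C,\mathbf R)<\delta$, and $\mathbf R$ is already pruned at $\delta$.

**Proposition 7.** A valid call returns its target $C$. Its recursive calls are valid, with the components $C_i$ in (4) as targets. In round $i$, the votes, their partial merges and $\mathbf S$ all have spread at most $\sigma(C,\mathbf R)$ with respect to $C_i$.

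*Proof.* We use downward induction on $k$. If $\delta>N_k$, then $C=0$. If $\delta\le1$, all members have dimension $N_k$, so they coincide. Their distance to $\Gamma_C$ is less than $1$, so they equal $\Gamma_C$.

Now consider a nonterminal call. Step 2 preserves $\mu$ and $\nu$, with $\widehat C$ in place of $C$. For any subspace $R$, taken just after step 2, put $X=X(\widehat C,R)$ and $Z=Z(\widehat C,R)$. Let $\mu_b(R)$ be the codimension of the image of $X\cap V^b$ in $V^b/V^{b+1}$. Let $\nu_a(R)$ be the dimension of the image of $Z\cap W^a$ in $W^a/W^{a+1}$. Then
$$\sum_{b=0}^{p-1}\mu_b(R)=\mu(\widehat C,R),\qquad\sum_{a=0}^{p-1}\nu_a(R)=\nu(\widehat C,R). \tag{6}$$

Suppose the rounds preceding round $i$ found the true components. Their shears have replaced $\widehat C$ by $D=\sum_{j\le i}\widehat{C_j\theta^j}$, and have not changed $X$ or $Z$.

By (5), the $(a,b)$ block of $D$ vanishes when $b-a>i$. So $D(V^{a+i})\subseteq W^a$ for $0\le a\le p-i$. For $a<p-i$, the induced map $V^{a+i}/V^{a+i+1}\to W^a/W^{a+1}$ is $\theta^a(C_i)$.

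Let $R^{(i,a)}$ be the $(i,a)$-vote of the sheared $R$. Conjugation preserves dimensions, so Lemma 4 gives
$$\mu(C_i,R^{(i,a)})\le\mu_{a+i}(R),\qquad\nu(C_i,R^{(i,a)})\le\nu_a(R). \tag{7}$$

Sum (7) over $a$ and over the $M$ members of $\mathbf R$, and use (6). The votes have total distance less than $M\delta$ from $\Gamma_{C_i}$. Applying (7) to the two extreme members shows that their spreads sum to at most $\sigma(C,\mathbf R)$.

The merged chain has $(p-i)M$ members. By Lemma 5, its mean distance is less than $\delta/(p-i)$, and the claims about spread hold. By Lemma 6, the recursive call is valid. By induction it returns $C_i$. ∎

**Corollary 8.** For any chain $\mathbf R$, at most one $C\in H_k(\delta)$ satisfies $\Delta(C,\mathbf R)<\delta$.

*Proof.* After pruning, the deterministic algorithm returns every such $C$. ∎

## 4. Computing with chains

In this section costs are counted in a field $F\supseteq K$. The constants do not depend on $F$.

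### 4.1 Linear algebra

Let $0<\eta\le1/2$ and $\beta=2(\omega-2)+\eta$. Since $\omega\le9/4$, we have $0<\beta\le1$. Let $\phi$ denote either of the functions
$$\phi_1(n,s)=n^2s^{\tau-2},\qquad\phi_2(n,s)=n^{2+\eta}\big(1+(s/\sqrt n)^\beta\big).$$
Each is a sum of monomials $n^\lambda s^\gamma$ with
$$\lambda>1,\qquad0\le\gamma\le1,\qquad\lambda+\gamma>2. \tag{8}$$
Also $\phi(n,s)\ge n^2$ for $s\ge1$.

*For $1\le s\le n$, multiplying an $n\times s$ matrix by an $s\times n$ matrix costs $O(\phi(n,s))$.* For $\phi_1$, cut the matrices into $s\times s$ blocks.

For $\phi_2$, we may pad so that $s\ge\sqrt n$. For a large constant $g$, there are bilinear algorithms over $K$ for the formats $\langle g,g,g\rangle$ and $\langle g^2,g,g^2\rangle$ with at most $g^{2+\beta/2}$ and $g^{4+\eta}$ products. The first exists by the definition of $\omega$, and the second by [ABZ]. Nest $\lceil\log_g(s^2/n)\rceil$ copies of the first and $\lceil\log_g(n/s)\rceil$ copies of the second. The number of products is
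$$O\big((s^2/n)^{2+\beta/2}(n/s)^{4+\eta}\big)=O\big(n^{2+\eta/2}(s/\sqrt n)^\beta\big).$$
The linear operations cost at most a further factor $O(\log n)$.

We also use the following facts from [DPS]. For a feasible exponent $\tau_0$, Gaussian elimination on an $n\times s$ matrix with $s\le n$ costs $O(ns^{\tau_0-1})$. The Bruhat decomposition of an invertible $s\times s$ matrix costs $O(s^{\tau_0})$.

By (8), $(n/s)\phi(s,s)\le\phi(n,s)$. So these operations cost $O(\phi(n,s))$. So do matrix products in which two of the three dimensions are $O(s)$ and the third is at most $n$.

**Lemma 9.** A matrix $E$ of size at most $n\times n$ and unknown rank $s\ge1$ can be factored through $F^s$ in $O(\phi(n,s))$ operations.

*Proof.* We use tile-recursive elimination, as in [DPS]. Pad to a power of two. It suffices to find a maximal nonsingular submatrix $E_{IJ}$, since then $E=E_{*J}(E_{IJ}^{-1}E_{I*})$. Zero matrices and $1\times1$ matrices are handled directly.

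Otherwise, visit the quadrants in the order NW, NE, SW, SE. In each, recursively find a maximal nonsingular submatrix $E_{IJ}$ of that quadrant of the current matrix. Then replace $E$ by $E-E_{*J}E_{IJ}^{-1}E_{I*}$.

This update clears the quadrant and lowers the rank by $|I|$. Earlier quadrants stay zero: the NE update does not touch the left half, and the SW and SE updates do not touch the top half, while the SE update does not touch the left half either. So the four ranks sum to $s$. By Schur's formula, the union of the four pivot sets gives a nonsingular submatrix of the original matrix.

At depth $h$ there are at most $4^h$ nonzero calls, and their ranks sum to $s$. Zero calls are charged to their parents. By concavity, a monomial of $\phi$ contributes at most $(n/2^h)^\lambda4^{h(1-\gamma)}s^\gamma$ at this depth. By (8), these bounds decrease geometrically. ∎

A chain in a small space $F^w$ is stored as a basis with integer weights. The $j$-th member is spanned by the vectors of weight at least $j$. All our chains have length at most $N$, so weights have $O(\log N)$ bits.

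Given two such bases $P,P'$, with columns sorted by decreasing weight, compute the Bruhat decomposition $P^{-1}P'=U\Pi U'$. Here $U,U'$ are upper triangular and $\Pi$ is a permutation matrix. Then $PU\Pi=P'U'^{-1}$ is a common adapted basis, from which the merge is read off.

Taking the second chain to be a single subspace gives memberwise sums and intersections with that subspace. Taking that subspace to be the kernel or image of a linear map gives images and preimages of chains. In spaces of dimension $O(w)$, all these operations cost $O(\phi(w,w))$.

### 4.2 Presentations

Let $\dim V,\dim W\le n$. A *presentation* $(Y,A,B,\mathbf T)$ of a chain $\mathbf R$ consists of maps $Y:V\to W$, $A:V\to F^e$, $B:F^f\to W$ and a chain $\mathbf T$ in $F^e\oplus F^f$, such that
$$R_j=\{(v,Yv+Bz):\ (Av,z)\in T_j\}.$$
Its *width* is $e+f$. It is *reduced* if $A$ is surjective and $B$ is injective.

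A reduced presentation has width at most $2n$. Its formula $T\mapsto R$ preserves sums, intersections and distances, and $\dim R=\dim T+\dim\ker A$. The subspace $F^e\oplus0$ corresponds to $\Gamma_Y$. The triangle inequality therefore gives
$$2\operatorname{rk}(Y-C)\le e+f+\sigma(C,\mathbf R). \tag{9}$$

We use two elementary changes of presentation.

* *Reducing.* Replace $T_j$ by the image of $T_j\cap(\operatorname{im}A\oplus F^f)$ in $\operatorname{im}A\oplus(F^f/\ker B)$, and replace $A,B$ by the induced maps.
* *Rebasing to $Y'$.* Factor $Y-Y'=B'A'$ through $F^\rho$ by Lemma 9. Stack $A'$ under $A$, append $B'$ to $B$, and replace $T_j$ by $\{(x,u,z,u):(x,z)\in T_j,\ u\in F^\rho\}$. The width grows by $2\rho$.

A presentation is *compressed for $C$* if it is reduced and has width at most $2\sigma(C,\mathbf R)$.

**Lemma 10.** Let $1\le s\le n$. A presentation of width $O(s)$ can be turned, in $O(\phi(n,s))$ operations, into one that is compressed for every $C$.

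*Proof.* First reduce it. Let $P\subseteq F^e$ be the first projection of $T_M$. Choose a linear map $\Lambda:F^e\to F^f$ with $(x,\Lambda x)\in T_M$ for all $x\in P$. Replace $Y$ by $Y+B\Lambda A$, and shear $\mathbf T$ by $-\Lambda$. This presents the same chain.

Let $P'$ be the second projection of the new $T_1$. Then $P\oplus0\subseteq T_j\subseteq F^e\oplus P'$ for all $j$. So we may replace $F^e$ by $F^e/P$ and $F^f$ by $P'$. The result is reduced.

The projection of $R_M$ to $V$ is $A^{-1}P$, and it contains $X(C,R_M)$. Hence $\dim(F^e/P)\le\mu(C,R_M)$. Since $\dim R_1\le\dim V+\nu(C,R_1)$, we also have
$$\dim P'\le\dim T_1-\dim P=\dim R_1-\dim A^{-1}P\le\sigma(C,\mathbf R).$$
All steps are operations from §4.1. ∎

**Lemma 11.** Suppose the input chains have spread at most $s$ with respect to a map $C$, where $s\ge1$, and are given by presentations compressed for $C$. Each of the following costs $O(\phi(n,s))$.

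1. *Splitting.* Given coordinate decompositions $V=V_1\oplus V_2$ and $W=W_1\oplus W_2$ with $C(V_1)\subseteq W_1$, compute the intersection of a chain with $V_1\oplus W_1$ and its image modulo $V_1\oplus W_1$.
2. *Merging* two chains, or *pruning* one.
3. *Testing.* Given $C$, compute $\Delta(C,\mathbf R)$.

The procedures in 1 and 2 do not need to know $C$ or $s$. Their outputs are compressed.

*Proof.* All input widths and ranks are $O(n)$, so we may replace $s$ by $\min(s,n)$ in the estimates. By (9), $Y-C$ has rank $O(s)$.

For splitting, the block $V_1\to W_2$ of $Y$ is also a block of $Y-C$, so it has rank $O(s)$. Rebase to the matrix obtained by setting this block to zero. Write the new data as
$$Y=\begin{pmatrix}Y_{11}&Y_{12}\\0&Y_{22}\end{pmatrix},\qquad A=(A_1\ \ A_2),\qquad B=\begin{pmatrix}B_1\\B_2\end{pmatrix}.$$
Directly from the definition, the intersection and the image are presented by
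$$\big(Y_{11},A_1,B_1,\ T_j\cap(F^e\oplus\ker B_2)\big)\quad\text{and}\quad\big(Y_{22},A_2,B_2,\ T_j+(\operatorname{im}A_1\oplus0)\big).$$
Compress both.

For merging, the two base matrices differ by a matrix of rank $O(s)$. Rebase so that the presentations are $(Y,A,B,\mathbf T)$ and $(Y,A',B',\mathbf T')$. Both chains are then presented by the common maps $Y$, $\binom A{A'}$, $(B\ \ B')$, with the small chains
$$\{(x,x',z,0):(x,z)\in T_j\}\quad\text{and}\quad\{(x,x',0,z'):(x',z')\in T'_j\}.$$
Reduce both in the same way, merge the small chains, and compress. This is correct because a reduced presentation preserves sums and intersections.

For pruning, read the dimensions from $\mathbf T$, adjust the weights, and compress.

For testing, rebase to $C$ and reduce. Then compute the distances from the $T_j$ to $F^e\oplus0$ using a common adapted basis. ∎

## 5. Proof of Theorems 2 and 1(a)

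**Lemma 12.** For each $\eta>0$, a field operation in $K_k$ costs $O([K_k:K]^{1+\eta})$ operations in $K$.

*Proof.* We group small extensions, following the idea of [HL]. A field operation in a simple extension of degree $D$ costs $O(D(\log 2D)^{O(1)})$ operations in the base field [CK; GG, Cor. 11.11]. This is at most $D^{1+\eta}$ for $D\ge D_0(\eta)$.

Leave each $L_j$ of degree at least $D_0$ alone. Group the others into composita of degree in $[D_0,D_0^2)$, with at most one leftover of smaller degree. The resulting fields are simple and linearly disjoint over $K$. In the product of their power bases, multiplying the costs along the tower gives the claimed bound.

The change to or from our basis is a tensor product of at most $\log_2[K_k:K]$ matrices of bounded size and an identity matrix. It costs $O([K_k:K]\log[K_k:K])$. ∎

**Lemma 13.** Consider a valid nonterminal call at level $k$ whose input is compressed and has spread at most $s$, where $s\ge1$. Apart from its nonterminal recursive calls, it costs
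$$O\big(n_{k+1}\,[K_{k+1}:K]^{1+\eta}\,\phi(N_k,s)\big)$$
operations in $K$. The inputs of its recursive calls are compressed.

*Proof.* Use the notation of §3. By Lemma 12, it suffices to show a bound of $O(p\,\phi(n,s))$ operations in $F'$. Applying $\theta^a$ to an element of $F'$ costs $O(p[F':K])$ operations in $K$, and we count it as $O(p)$ operations in $F'$.

Step 2 replaces $(Y,A,B)$ by $(\Psi Y\Psi^{-1},A\Psi^{-1},\Psi B)$. Step 4 computes $\Psi^{-1}\widehat C\Psi$. Both cost $O(pn^2)$, because $\Psi^{\pm1}$ has at most $p$ nonzero entries in each row and column.

It remains to show that one round costs $O(\phi(n,s))$. Put $P_a=V^{a+i}\oplus W^a$. Two splittings give the chain induced on $P_0/P_{p-i}$. Repeatedly bisecting the range of $a$ gives the chains induced on all the $P_a/P_{a+1}$. By the modular law, taking subquotients in stages gives the same result as taking them at once.

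Each splitting is compatible with the map $D$ from the proof of Proposition 7. So all spreads are at most $s$, by Lemma 4. At depth $h$ we split at most $2^h$ chains, with $V$ and $W$ of dimension at most $2n/2^h$. By Lemma 11 and $\lambda>1$, the total cost is
$$O\Big(\sum_h2^h\phi(2n/2^h,s)\Big)=O(\phi(n,s)).$$

Conjugating the votes and forming $\widehat{C_i\theta^i}$ take $O(pn'^2)$ conjugations, hence $O(n^2)$ operations. By Proposition 7 and Lemma 11, merging and pruning cost $O(p\,\phi(n/p,s))=O(\phi(n,s))$. A shear only changes $Y$.

Finally, a valid terminal call with $\delta\le1$ has spread $0$. Its presentation has width $0$, so its answer is its matrix $Y$. ∎

*Proof of Theorem 2.* We may assume $e+f<d$. The subspace (2) has the presentation $(Y,A,B,0\oplus K^f)$. Compress it at cost $O(\phi_1(N,d))$, and run $\mathrm{Decode}(0,d,(R))$.

Suppose first that a solution exists. Then the call is valid, and it returns the solution by Proposition 7.

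A call at level $k$ is determined by the round indices $i_1,\dots,i_k$, and has $\delta=d/\prod_{j\le k}(n_j-i_j)$. If it is nonterminal, then $\delta>1$, and its spread is less than $3\delta$ by Lemma 6. By Lemma 13 with $\phi_1$, the calls at level $k$ together cost
$$O\Big(q^{2+\eta}N^2d^{\tau-2}\prod_{j\le k}\rho(n_j)\Big),\qquad\text{where }\ \rho(p)=p^\eta\cdot\frac1p\sum_{h=1}^ph^{2-\tau}.$$

The average $\frac1p\sum_hh^{2-\tau}$ is less than $1$ for every $p\ge2$, and is at most $2p^{-(\tau-2)/2}$. Hence $\sup_{p\ge2}\rho(p)<1$ for all small enough $\eta>0$. Choose such an $\eta\le\varepsilon$. The sum over $k$ is then dominated by a geometric series, which gives the stated bound.

On an arbitrary input, follow the decoder by the test $\operatorname{dist}(\Gamma_C,R)<d$ of Lemma 11. Stop the whole computation if it exceeds the bound that holds when a solution exists. If it is stopped, fails, or does not pass the test, report that there is no solution. Any matrix it returns is a codeword, so this answer is always correct. ∎

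Theorem 1(a) is the case $q=2$.

## 6. Proof of Theorem 1(b)

Now all $n_j$ equal $2$. The bound $\sigma<3\delta$ lets the spreads at level $k$ sum to about $(3/2)^kd$. To make full use of $\phi_2$, we need a sum of about $2^{k/2}d$. Single votes achieve this, although they may be too noisy to decode.

**Scouts.** A *scout* is one extra subspace $Q$ carried by a call. It undergoes the same base change and shears as the call's chain. In round $i$ of a call at level $k$, the recursive call receives as its scout

* the $(i,0)$-vote of $Q$, if $k$ is even;
* the $(i,1-i)$-vote of $Q$, if $k$ is odd.

The distance of a scout means its distance to the graph of the target of its call.

**Lemma 14.** Let $c$ be even. If a valid call has a scout at distance $h$, then all its descendants have scouts at distance at most $h$. The distances of the scouts $c$ levels below it sum to at most $2^{c/2}h$.

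*Proof.* Relations (6) and (7) hold for any subspace, and so for $Q$. They give the first claim.

At an even level, the pairs $(\mu,\nu)$ of the two children are bounded by $(\mu_1,\nu_0)$ and $(\mu_0,\nu_0)$. So the total $\mu$ does not increase, and the total $\nu$ at most doubles.

At an odd level, the bounds are $(\mu_1,\nu_0)$ and $(\mu_1,\nu_1)$. So the total $\nu$ does not increase, and the total $\mu$ at most doubles.

Over $c$ levels, each total doubles at most $c/2$ times. ∎

**The algorithm.** Fix $\eta$ as in §4.1 and an even constant $c\ge3/\eta$. For $k$ divisible by $c$, define $\mathrm{Fast}(k,\delta,\mathbf R)$ as follows.

Run $\mathrm{Decode}(k,\delta,\mathbf R)$ with scout $R_1$. Whenever it reaches a nonterminal call $(k+c,\delta',\mathbf S)$ with scout $Q$, replace that call by a race between two processes:

1. $\mathrm{Fast}(k+c,\delta',\mathbf S)$;
2. $\mathrm{Fast}(k+c,\delta',(Q))$, followed by the test that its output $C'$ satisfies $\Delta(C',\mathbf S)<\delta'$.

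The processes alternate, one operation in $K$ at a time. A process that fails, or does not pass its test, is dropped. The first result obtained is used, and the other process is abandoned.

**Correctness.** We show by downward induction on $k$ that a valid call returns its target. Process 1 is valid by Proposition 7, so it returns the correct component. Any output of process 2 lies in $H_{k+c}(\delta')$. If it passes the test, it is the correct component by Corollary 8.

**Cost.** Let $T_k(\sigma)$ be the largest cost of a valid nonterminal call to Fast at level $k$ with compressed input of spread at most $\sigma$. Put $T_k=0$ for $k\ge m$, and define
$$\psi_k(\sigma)=2^{k(1+\eta)}\phi_2(N/2^k,\sigma)=N^{2+\eta}\,2^{-k}\Big(1+\big(2^{k/2}\sigma/\sqrt N\big)^\beta\Big).$$

In the first $c$ levels, all chains and scouts have spread at most $\sigma$, by Proposition 7 and Lemma 14. A scout is processed as a chain of length one. By Lemmas 10–13, these levels cost $O(\psi_k(\sigma))$, since $c$ is constant. The same bound covers one test of the correct answer for each race. The case $\sigma<1$ is included because $\phi_2(n,1)\le2\phi_2(n,0)$.

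Consider a race whose scout has distance $h$.

* If $h<\delta'$, process 2 is a valid call of spread $h$, and its output passes the test.
* If $h\ge\delta'$, process 1 has spread less than $3\delta'\le3h$, by Lemma 6.

In either case the race costs at most $2T_{k+c}(3h)+O(\psi_k(\sigma))$. By Lemma 14, there is a constant $\kappa$ such that
$$T_k(\sigma)\le\kappa\,\psi_k(\sigma)+2\max\sum_{j=1}^{2^c}T_{k+c}(3h_j), \tag{10}$$
where the maximum is over $h_j\ge0$ with $\sum_jh_j\le2^{c/2}\sigma$.

The function $\psi_{k+c}$ is increasing and concave. Therefore
$$\sum_{j=1}^{2^c}\psi_{k+c}(3h_j)\le2^c\,\psi_{k+c}\big(3\cdot2^{-c/2}\sigma\big)=\psi_k(3\sigma)\le3\psi_k(\sigma).$$
Downward induction in (10) now gives
$$T_k(\sigma)\le\kappa\,7^{\lceil(m-k)/c\rceil}\,\psi_k(\sigma).$$

The initial spread is less than $d$, and $7^{m/c}\le N^\eta$. So the total cost, including the initial compression, is
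$$O\Big(N^{2+2\eta}\big(1+(d/\sqrt N)^{\beta}\big)\Big)=O\Big(N^{2+3\eta}\max(1,d^2/N)^{\omega-2}\Big).$$
Take $\eta\le\varepsilon/3$. Inputs without a solution are handled by a time limit and a final test, as in §5. ∎

## 7. Proof of Proposition 3

Take $e=f=0$ and put $u=d/2$. If $\operatorname{rk}Y<u$, the answer is the codeword $0$. If $\operatorname{rk}Y=u$, there is no solution, because every nonzero codeword $C$ has $\operatorname{rk}(Y-C)\ge d-u=u$.

Choose $Y$ of rank $u-1$ with all row and column sums zero. Its row and column spaces contain no unit vector, so changing any one entry raises the rank to $u$. The computation on $Y$ must therefore read all $N^2$ entries.

Now let $K$ have characteristic zero. We use a theorem of Andrews [And, Thm. 3.4]. It says that computing any nonzero polynomial in the ideal generated by the $u\times u$ minors of a generic matrix takes at least $\frac16\underline R(\lfloor u/4\rfloor)$ multiplications. Here $\underline R(n)$ is the border rank of $n\times n$ matrix multiplication, and $\underline R(n)\ge n^\omega$ [Bin].

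Restrict a tree of depth $T$ to the inputs $Y=\operatorname{diag}(X,0)$ with $X\in K^{u\times u}$. Follow the path taken by a matrix $X$ of indeterminates, keeping numerators and denominators separately. Let $g$ be the product of the nonzero numerators of all divisors and tested values on this path. Then $g\ne0$, and $g$ has a division-free circuit with $O(T)$ multiplications.

Every $X$ with $g(X)\ne0$ follows this path. Some such $X$ is invertible, so the path reports that there is no solution. Hence $g$ vanishes on all singular matrices over $K$.

These matrices are Zariski dense in the hypersurface $\det X=0$, because $K$ is infinite and the hypersurface is parametrized by products of $u\times(u-1)$ and $(u-1)\times u$ matrices. So $\det X$ divides $g$. Andrews's theorem gives $T=\Omega(d^\omega)$. ∎
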